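\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Idom}{I_{0,\mathrm{dom}}}
\newcommand{\Isub}{I_{0,\mathrm{sub}}}
\newcommand{\Ires}{I_{0,\mathrm{res}}}

\begin{document}
\begin{center}
{\Large\textbf{Multiscale occupation-time limits for time-changed
regenerative processes: A short proof by monotonicity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yamato (2026) obtained a multiscale joint limit theorem for the occupation
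times and the local time of a recurrent regenerative process under an
excursion-dependent inverse-subordinator time change. We give a short proof
of this theorem, with the same hypotheses and the same conclusion.

An occupation time is non-decreasing, so it lies between its values at
nearby inverse local times. These bounds survive finite-dimensional
convergence, and they determine the limit because independent subordinators
have no common jumps. The proof needs neither Williams' formula nor the
$J_1$-topology, and one Laplace transform replaces the construction of the
transformed excursion point process.
\end{abstract}

\section{Introduction}

A Markov process run on the inverse of an independent subordinator is the
standard probabilistic model for time-fractional evolution; see
\citet{BM}. \citet{Yamato} introduced a version of this time change for a
process $X$ that regenerates at a state $o$. The excursions away from $o$
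are sorted into classes, and the subordinator that drives the clock depends
on the current class. The state $o$ counts as one more class.

The main limit theorem of that paper \citep[Theorem 5.8]{Yamato} gives the
joint asymptotics of the local time and of the times that the new process
spends in the classes. The classes with the heaviest lifetime tails are
called dominant and obey generalized arcsine laws. The sub-dominant classes
have Darling--Kac-type limits on smaller scales, and the residual classes
are negligible. Our purpose is to give a simpler proof of this theorem,
which is restated as Theorem \ref{thm:main} below.

The idea is as follows. Let $O(t)$ be the time spent in one class up to
time $t$, let $\cT$ be the inverse local time of the new process, and put
$\Gamma_s=O(\cT_s)$. Since $O$ is non-decreasing,
\[
\cT_s<t\ \Longrightarrow\ \Gamma_s\le O(t),
\qquad
\cT_s>t\ \Longrightarrow\ \Gamma_s\ge O(t).
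\]
Each implication involves three random variables and is preserved by weak
limits. Suppose that, after scaling, the finite-dimensional distributions
of $(\cT,\Gamma)$ converge to those of $(S,\xi)$. Then every limit point
$W$ of the scaled $O(t)$ satisfies
\[
\xi(r-)\le W\le\xi(r),\qquad r=S^{-1}(t).
\]
This determines $W$ unless $\xi$ jumps at $r$, which can happen only for a
dominant class. In that event no other class jumps at $r$, so the same
bounds for the time spent \emph{outside} the class determine $t-W$.

Limit theorems of this type go back to \citet{DK} and \citet{Lamperti}, and
the joint law for several classes is due to \citet{BPY}. The pathwise
approach to them rests on Williams' formula, which expresses the inverse of
an occupation time through compositions of cumulative lifetimes and their
inverses. It was used for diffusions by \citet{Watanabe} and \citet{Yano},
and for functional limits by \citet{FKY} and \citet{Sera}. The proof in
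\citet{Yamato} follows this line. It identifies the transformed excursion
point process, treats the time spent at $o$ separately, and proves joint
$J_1$-convergence of the cumulative lifetimes. It then passes to the limit
in Williams' formula on a Skorokhod coupling, using continuity lemmas for
inverses and compositions.

Several of our ingredients have precedents. Comparing an additive
functional with its values at regeneration times goes back to
\citet{Doeblin}, and \citet{Takacs} derived limit laws for sojourn times in
two alternating states from those of the cumulative sojourns. The
quantities $\xi(r-)$ and $\xi(r)$ correspond to the lagging and leading
limits of \citet{SH}. \citet{Yamato} uses the absence of common jumps, the
upper bound above for the residual classes, and a conditional Laplace
transform for the time spent at $o$. The step from finite-dimensional to
functional convergence for monotone processes is taken from
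\citet{Bingham}.

The contribution of this paper consists of two simplifications. First, one
computation conditional on $X$ gives the joint law of all the cumulative
lifetimes, including the one at $o$. Second, the two-sided bounds, applied
to the occupation times and to their complements, identify all the limits
from finite-dimensional convergence alone. Apart from standard facts on
subordinators and weak convergence, we use only It\^o's excursion theorem
and Karamata's Abelian theorem. No result of \citet{Yamato} is used. We do
not reprove the separate theorems of that paper on the excursion point
process and on waiting times.

Section \ref{sec:setting} describes the model. Section \ref{sec:lifetimes}
computes the law of the cumulative lifetimes. Section \ref{sec:limit} proves
two lemmas on monotone processes and then the limit theorem.

\section{Regenerative processes and their time changes}\label{sec:setting}

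This section sets up the model of \citet{Yamato}. We write $|B|$ for the
Lebesgue measure of a set $B$, and $y^{-1}(t):=\inf\{s\ge0\mid y(s)>t\}$
for the right-continuous inverse of a non-decreasing function $y$.

\subsection{The excursion decomposition}

Let $X$ be a c\`adl\`ag process in a Polish space, started at $o$ and
adapted to a right-continuous complete filtration $(\mathcal F_t)$. We
suppose that $X$ regenerates at $o$: for each optional time $\tau$, on
$\{\tau<\infty,\ X_\tau=o\}$ the conditional law of $X_{\tau+\cdot}$ given
$\mathcal F_\tau$ is the law of $X$. We also suppose that, almost surely,
the set $\Xi_0:=\{t\ge0\mid X_t=o\}$ is unbounded, is not locally finite,
differs from $[0,\infty)$, and has perfect closure.

The maximal intervals of $[0,\infty)\setminus\Xi_0$ are the
\textit{excursion intervals}. Let $D_0$ be the space of c\`adl\`ag paths
$e$ that have a positive lifetime $\zeta(e):=\inf\{t>0\mid e_t=o\}$ and stay
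at $o$ from time $\zeta(e)$ on. In this setting It\^o's theorem reads as
follows.

\begin{Thm}[{\citealp[Theorems 29.11 and 29.13]{Kallenberg}}]\label{thm:ito}
There are a constant $c\ge0$, a measure $n$ on $D_0$ with
$n(\zeta=\infty)=0$ and $\int(1\wedge\zeta)\,dn<\infty$, a continuous
non-decreasing process $L$ with $L_0=0$, and a Poisson point process $N$ on
$[0,\infty)\times D_0$ with intensity $ds\otimes n$. Both $L$ and $N$ are
functionals of $X$, and the following hold almost surely.
\begin{enumerate}
\item The inverse $\eta:=L^{-1}$ is finite, satisfies $L_{\eta_s}=s$, and is
given by $\eta_s=cs+\int_{[0,s]\times D_0}\zeta(e)\,N(du\,de)$.
\item The atoms $(s,e)$ of $N$ are in bijection with the excursion
intervals. The interval of $(s,e)$ has endpoints $\eta_{s-}$ and $\eta_s$,
and $X_{\eta_{s-}+u}=e_u$ for $0\le u<\zeta(e)$.
\item $|\Xi_0\cap[0,t]|=cL_t$ for all $t\ge0$.
\end{enumerate}
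\end{Thm}

Let $I$ be a finite set of positive integers and put $I_0:=I\cup\{0\}$. Fix
disjoint measurable classes $D_0^{(i)}\subset D_0$ $(i\in I)$ that cover
$D_0$ up to an $n$-null set. For $i\in I$, let $\Xi_i$ be the union of the
excursion intervals whose excursions lie in $D_0^{(i)}$. Almost surely,
$(\Xi_i)_{i\in I_0}$ is a partition of $[0,\infty)$.

\subsection{The random clock and the occupation times}

Let $(Z^{(j)})_{j\in J}$ be strictly increasing subordinators, independent
of one another and of $X$, with Laplace exponents
\[
\psi^{(j)}(q)=a_jq+\int_0^\infty(1-e^{-qx})\,\nu_j(dx).
\]
A map $f:I_0\to J$ assigns a subordinator to each class. Only those in the
range of $f$ play a role, so we may take $J$ finite. Define
\[
w_j(t):=\sum_{i:f(i)=j}|\Xi_i\cap[0,t]|,
\qquad
T_t:=\sum_{j\in J}Z^{(j)}(w_j(t)),
\qquad
A:=T^{-1}.
\]
Since $\sum_jw_j(t)=t$, the clock $T$ is c\`adl\`ag, strictly increasing
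and unbounded, with $T_0=0$. Hence $A$ is continuous, and
\begin{equation}\label{eq:AT}
A_{T_t}=t,\qquad A_u\le t\iff u\le T_t.
\end{equation}
The time-changed process is $X^*_u:=X_{A_u}$.

The excursion intervals of $X^*$ are the preimages under $A$ of those of
$X$. Given $X$, the clock almost surely does not jump at the endpoints of
these countably many intervals, and on an interval of class $i$ it grows
like a copy of $Z^{(f(i))}$. An excursion $e$ of class $i$ therefore becomes
a path distributed as $e^*:=e\circ(Z^{(f(i))})^{-1}$, whose lifetime is
$Z^{(f(i))}_{\zeta(e)}$ almost surely.

As in \citet{Yamato}, we assume that the partition is \textit{preserved}:
$e^*\in D_0^{(i)}$ almost surely, for $n$-almost every $e\in D_0^{(i)}$ and
every $i\in I$. The time that $X^*$ spends up to time $u$ in excursions of
class $i$, or at $o$ if $i=0$, is then
\begin{equation}\label{eq:O}
O^{*,(i)}(u)=\bigl|\{v\in[0,u]\mid A_v\in\Xi_i\}\bigr|
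\qquad(i\in I_0).
\end{equation}
These processes are continuous and non-decreasing, and their sum is $u$.
Finally, put
\begin{equation}\label{eq:rho}
\rho^{(i)}(dx):=\int_{D_0^{(i)}}
\bP\bigl[Z^{(f(i))}_{\zeta(e)}\in dx\bigr]\,n(de)\quad(i\in I),
\qquad
\rho^{(0)}:=c\,\nu_{f(0)}.
\end{equation}

\begin{Rem}
For $i\in I$, the quantity \eqref{eq:O} is the total lifetime of the
completed excursions of class $i$, plus the age of the current excursion if
it is of class $i$. The measure $\rho^{(i)}$ is the lifetime intensity of
the transformed excursions of class $i$, denoted by
$n^{*,(i)}(\zeta\in dx)$ in \citet{Yamato}. So \eqref{eq:O} and
\eqref{eq:rho} agree with the definitions given there. Preservation is
needed only for this identification.
\end{Rem}

\section{The law of the cumulative lifetimes}\label{sec:lifetimes}

We now read the occupation times on the local-time scale. Put
\begin{equation}\label{eq:Gamma}
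\cT_s:=T(\eta_s),\qquad
\Gamma^{(i)}_s:=O^{*,(i)}(\cT_s)\qquad(s\ge0,\ i\in I_0).
\end{equation}
Then $\cT=\sum_{i\in I_0}\Gamma^{(i)}$ and $L(A(\cT_s))=s$.

\begin{Prop}\label{prop:Gamma}
The processes $\Gamma^{(i)}$ $(i\in I_0)$ are independent subordinators with
Laplace exponents
\[
\Psi_i(q)=d_iq+\int_0^\infty(1-e^{-qx})\,\rho^{(i)}(dx),
\]
where $d_0=ca_{f(0)}$ and $d_i=0$ for $i\in I$.
\end{Prop}

\begin{proof}
By \eqref{eq:AT}, the image of Lebesgue measure under $A$ is the Stieltjes
measure $dT$, and
\[
\Gamma^{(i)}_s=\int_{\Xi_i\cap[0,\eta_s]}dT.
\]
If $w$ is a deterministic continuous non-decreasing function with $w(0)=0$,
and $\varphi\ge0$ is a bounded Borel function with bounded support, then
\[
\bE\exp\Bigl(-\int\varphi\,d(Z^{(j)}\circ w)\Bigr)
=\exp\Bigl(-\int\psi^{(j)}(\varphi)\,dw\Bigr).
\]
For step functions this holds because $Z^{(j)}$ has stationary independent
increments. It extends to Borel functions because both sides are continuous
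under bounded pointwise convergence on a fixed bounded interval. Given $X$,
the functions $w_j$ are deterministic and the $Z^{(j)}$ are independent.
Hence, for any such $\varphi$ determined by $X$,
\begin{equation}\label{eq:cond}
\bE\Bigl[\exp\Bigl(-\int\varphi\,dT\Bigr)\Bigm|X\Bigr]
=\exp\Bigl(-\sum_{i\in I_0}\int_{\Xi_i}\psi^{(f(i))}(\varphi(t))\,dt\Bigr).
\end{equation}

Fix $0=s_0<\dots<s_m$ and $q_{ik}\ge0$. Let $\varphi$ equal $q_{ik}$ on
$\Xi_i\cap(\eta_{s_{k-1}},\eta_{s_k}]$ and vanish elsewhere. By Theorem
\ref{thm:ito}, these sets have Lebesgue measures
\[
B_{0k}=c(s_k-s_{k-1}),\qquad
B_{ik}=\int_{(s_{k-1},s_k]\times D_0^{(i)}}\zeta(e)\,N(ds\,de)\quad(i\in I).
\]
The domains of integration are disjoint, so the $B_{ik}$ are independent.
Taking expectations in \eqref{eq:cond} and using the exponential formula
for $N$, we get
\begin{align*}
\bE\exp\Bigl(-\sum_{i,k}q_{ik}
\bigl(\Gamma^{(i)}_{s_k}-\Gamma^{(i)}_{s_{k-1}}\bigr)\Bigr)
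&=\prod_{i,k}\bE\exp\bigl(-\psi^{(f(i))}(q_{ik})B_{ik}\bigr)\\
&=\prod_{i,k}\exp\bigl(-(s_k-s_{k-1})\Psi_i(q_{ik})\bigr),
\end{align*}
with $\Psi_0=c\psi^{(f(0))}$ and
$\Psi_i(q)=\int_{D_0^{(i)}}(1-e^{-\zeta\psi^{(f(i))}(q)})\,dn$ for $i\in I$.
By \eqref{eq:rho}, these are the stated exponents. The paths of
$\Gamma^{(i)}$ are non-decreasing and right-continuous, so the proposition
follows.
\end{proof}

\section{The multiscale limit theorem}\label{sec:limit}

We first prove two general facts on monotone processes. We then combine
them with the scaling limit of the cumulative lifetimes.

\subsection{Auxiliary lemmas for monotone processes}

Let $\mathcal I$ be the set of non-decreasing c\`adl\`ag functions
$y:[0,\infty)\to[0,\infty)$ with $y(0)=0$, and set $y(0-):=0$. Let
$S\in\mathcal I$ be strictly increasing and unbounded, let $t\ge0$, and put
$r:=S^{-1}(t)$. Then
\begin{equation}\label{eq:cross}
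S(s)<t<S(s')\qquad\text{whenever }0\le s<r<s'.
\end{equation}
The second inequality holds for all $s'>r$ also when $r=0$. Consequently,
if $V\ge0$ is non-decreasing and $y:=V\circ S$ belongs to $\mathcal I$, then
\begin{equation}\label{eq:bracket}
y(r-)\le V(t)\le y(r).
\end{equation}
The first lemma says that these bounds persist in the limit.

\begin{Lem}\label{lem:bracket}
Let $S_\lambda$ be non-negative processes, and let $V_\lambda$ be continuous
$[0,\infty)^d$-valued processes with non-decreasing coordinates. Suppose
that the finite-dimensional distributions of
$(S_\lambda,V_\lambda\circ S_\lambda)$ converge to those of $(S,Y)$ as
$\lambda\to\infty$. Suppose that $S$ and the coordinates of $Y$ have paths
in $\mathcal I$, and that $S$ is strictly increasing and unbounded.

Fix $t_1,\dots,t_m\ge0$. Every sequence $\lambda\to\infty$ has a subsequence
along which $(V_\lambda(t_k))_{k\le m}$ converges in distribution. The limit
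$(W_k)_{k\le m}$ can be realized together with a copy of $(S,Y)$ so that,
almost surely and coordinatewise,
\[
Y(r_k-)\le W_k\le Y(r_k),\qquad r_k:=S^{-1}(t_k).
\]
\end{Lem}

\begin{proof}
Collect the variables $S_\lambda(s)$ and $V_\lambda(S_\lambda(s))$, for
rational $s\ge0$, and $V_\lambda(t_k)$, for $k\le m$, into one random
element of a countable power of $[0,\infty]$. This space is compact and
metrizable, so the element converges in distribution along a subsequence.
By hypothesis, the first two groups of the limit are the values at rational
times of a copy of $(S,Y)$, which is recovered by taking right limits. Call
the last group $(W_k)$.

For each coordinate $p$, monotonicity shows that the events
\[
\bigl\{S_\lambda(s)<t_k,\ V^p_\lambda(t_k)<V^p_\lambda(S_\lambda(s))\bigr\},
\qquad
\bigl\{S_\lambda(s)>t_k,\ V^p_\lambda(t_k)>V^p_\lambda(S_\lambda(s))\bigr\}
\]
are empty. They are defined by open conditions, so the corresponding events
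for the limit are null by the portmanteau theorem. By \eqref{eq:cross},
almost surely $Y(s)\le W_k$ for all rational $s<r_k$, and $W_k\le Y(s')$ for
all rational $s'>r_k$. Let $s\uparrow r_k$ and $s'\downarrow r_k$; if
$r_k=0$, the lower bound is just $W_k\ge0$. In particular $W_k$ is finite,
so the convergence also holds in $(\bR^d)^m$.
\end{proof}

The second lemma is well known; compare \citet[Theorem 3]{Bingham}. The
space $C([0,\infty),\bR)$ carries the topology of locally uniform
convergence.

\begin{Lem}\label{lem:tight}
Let $V_\lambda$ be continuous non-decreasing real processes started at $0$,
whose finite-dimensional distributions converge to those of a continuous
process $V$. Then their laws are tight on $C([0,\infty),\bR)$ along every
sequence $\lambda\to\infty$.
\end{Lem}

\begin{proof}
Fix integers $M,m\ge1$. The modulus of continuity of $V_\lambda$ on $[0,M]$
at scale $1/m$ is at most
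\[
2\max_{1\le k\le mM}\bigl(V_\lambda(k/m)-V_\lambda((k-1)/m)\bigr).
\]
As $\lambda\to\infty$, this converges in distribution to the same expression
for $V$, which tends to $0$ almost surely as $m\to\infty$. This verifies the
tightness criterion of \citet[Theorem 7.3]{Billingsley} on each $[0,M]$.
\end{proof}

\subsection{Joint limits of the occupation times and the local time}

We assume that there are $\alpha\in(0,1)$, a positive slowly varying
function $K$, and constants $\beta_i\ge0$ with $\sum_{i\in I_0}\beta_i=1$
such that
\begin{equation}\tag{$A$}\label{eq:A}
\frac{\rho^{(i)}((x,\infty))}{x^{-\alpha}K(x)}\longrightarrow\beta_i
\qquad(x\to\infty,\ i\in I_0).
\end{equation}
A class $i$ is \textit{dominant} if $\beta_i>0$. It is
\textit{sub-dominant} if $\beta_i=0$ and
\begin{equation}\tag{$B_i$}\label{eq:B}
\rho^{(i)}((x,\infty))\sim\tilde\beta_i\,x^{-\tilde\alpha_i}K_i(x)
\qquad(x\to\infty)
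\end{equation}
for some $\tilde\beta_i>0$, $\tilde\alpha_i\in[\alpha,1)$ and slowly varying
$K_i$. The other classes are \textit{residual}. We denote the three sets of
classes by $\Idom$, $\Isub$ and $\Ires$. Put
\[
h(x):=\frac{x^\alpha}{\Gamma(1-\alpha)K(x)},\qquad
h_i(x):=\frac{x^{\tilde\alpha_i}}{\Gamma(1-\tilde\alpha_i)K_i(x)}
\quad(i\in\Isub),
\]
and let $g_i$ be an asymptotic inverse of $h_i$, so that $g_i(y)\to\infty$
and $h_i(g_i(y))\sim y$ as $y\to\infty$. The scale of class $i$ is
\[
b_i(\lambda):=
\begin{cases}
\lambda&(i\in\Idom\cup\Ires),\\
g_i(h(\lambda))&(i\in\Isub).
\end{cases}
\]

Let $(\xi^{(i)})_{i\in I_0}$ be independent subordinators with Laplace
exponent $\beta_iq^\alpha$ for $i\in\Idom$, with Laplace exponent
$\tilde\beta_iq^{\tilde\alpha_i}$ for $i\in\Isub$, and identically zero for
$i\in\Ires$. Put
\[
S:=\sum_{i\in\Idom}\xi^{(i)},\qquad
\hat\xi^{(i)}:=S-\xi^{(i)}\quad(i\in\Idom).
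\]
The process $S$ and the dominant $\xi^{(i)}$ are $\alpha$-stable, hence
strictly increasing and unbounded.

\begin{Prop}\label{prop:scaling}
Put $S_\lambda(s):=\cT_{h(\lambda)s}/\lambda$ and
$\xi^{(i)}_\lambda(s):=\Gamma^{(i)}_{h(\lambda)s}/b_i(\lambda)$. As
$\lambda\to\infty$, the finite-dimensional distributions of
$(S_\lambda,(\xi^{(i)}_\lambda)_{i\in I_0})$ converge to those of
$(S,(\xi^{(i)})_{i\in I_0})$.
\end{Prop}

\begin{proof}
We use the following form of Karamata's Abelian theorem
\citep[Proposition 1.5.8 and Theorem 1.7.1]{BGT}. Let $v\ge0$ be locally
integrable on $[0,\infty)$, and let $v(x)/(x^{-\gamma}H(x))\to b\ge0$ as
$x\to\infty$, with $\gamma\in(0,1)$ and $H$ slowly varying. Then
\[
\frac{q\int_0^\infty e^{-qx}v(x)\,dx}{q^\gamma H(1/q)}
\longrightarrow b\,\Gamma(1-\gamma)\qquad(q\downarrow0).
\]
We have $\Psi_i(q)=d_iq+q\int_0^\infty e^{-qx}\rho^{(i)}((x,\infty))\,dx$,
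and the drift term is negligible because the indices are less than $1$.
Thus \eqref{eq:A} and \eqref{eq:B} give, for $q>0$ and $x\to\infty$,
\begin{equation}\label{eq:exponents}
h(x)\Psi_i(q/x)\to\beta_iq^\alpha\quad(i\in I_0),
\qquad
h_i(x)\Psi_i(q/x)\to\tilde\beta_iq^{\tilde\alpha_i}\quad(i\in\Isub).
\end{equation}

By Proposition \ref{prop:Gamma}, the $\xi^{(i)}_\lambda$ are independent
subordinators with Laplace exponents $h(\lambda)\Psi_i(q/b_i(\lambda))$.
Take $x=b_i(\lambda)$ in \eqref{eq:exponents}, and note that
$h_i(b_i(\lambda))\sim h(\lambda)$ for $i\in\Isub$. This shows that the
exponents converge to those of the $\xi^{(i)}$, so the joint Laplace
transforms of the increments converge. Finally,
$S_\lambda-\sum_{i\in\Idom}\xi^{(i)}_\lambda$ is a subordinator with
exponent $\sum_{i\notin\Idom}h(\lambda)\Psi_i(q/\lambda)\to0$. It therefore
tends to $0$ in probability at each fixed time.
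\end{proof}

We can now state and prove the theorem.

\begin{Thm}[{\citealp[Theorem 5.8]{Yamato}}]\label{thm:main}
Assume \eqref{eq:A}. For $i\in\Idom$, let $\ell^{(i)}:=(\xi^{(i)})^{-1}$ and
\[
\Phi^{(i)}:=F_i^{-1},\qquad F_i(u):=u+\hat\xi^{(i)}(\ell^{(i)}_u).
\]
Let $\Phi^{(i)}:=\xi^{(i)}\circ S^{-1}$ for $i\in\Isub$, and
$\Phi^{(i)}:=0$ for $i\in\Ires$. Then, for any $0\le t_1<\dots<t_m$,
\begin{multline*}
\left(
\Bigl(\frac{O^{*,(i)}(\lambda\,\cdot)}{\lambda}\Bigr)_{i\in\Idom\cup\Ires},\
\frac{L_{A(\lambda\,\cdot)}}{h(\lambda)},\
\Bigl(\frac{O^{*,(i)}(\lambda t_k)}{g_i(h(\lambda))}\Bigr)_{i\in\Isub,\,k\le m}
\right)\\
\xrightarrow[\lambda\to\infty]{d}
\Bigl(
(\Phi^{(i)})_{i\in\Idom\cup\Ires},\ S^{-1},\
(\Phi^{(i)}(t_k))_{i\in\Isub,\,k\le m}
\Bigr)
\end{multline*}
on $C([0,\infty),\bR^{\Idom\cup\Ires}\times\bR)\times(\bR^m)^{\Isub}$.
\end{Thm}

\begin{proof}
Put $R_\lambda(t):=L_{A(\lambda t)}/h(\lambda)$ and
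$O^{(i)}_\lambda(t):=O^{*,(i)}(\lambda t)/b_i(\lambda)$. Let $V_\lambda(t)$
be the vector with coordinates
\[
R_\lambda(t),\qquad
O^{(i)}_\lambda(t)\quad(i\in I_0),\qquad
t-O^{(i)}_\lambda(t)\quad(i\in\Idom).
\]
All of them are continuous, non-negative and non-decreasing, since the last
ones are scaled times spent outside a class. By \eqref{eq:Gamma}, the
coordinates of $V_\lambda(S_\lambda(s))$ are $s$, $\xi^{(i)}_\lambda(s)$ and
$S_\lambda(s)-\xi^{(i)}_\lambda(s)$. By Proposition \ref{prop:scaling},
Lemma \ref{lem:bracket} applies, and the coordinates of $Y(s)$ are $s$,
$\xi^{(i)}(s)$ and $\hat\xi^{(i)}(s)$.

Fix any finite set of times, and pass to a subsequence as in that lemma. We
build $S^{-1}$ and the $\Phi^{(i)}$ from the resulting copy of $(S,Y)$. Let
$t$ be one of the times, put $r:=S^{-1}(t)$, and let $W^{(i)}$ be the limit
of $O^{(i)}_\lambda(t)$. The limit of $t-O^{(i)}_\lambda(t)$ is then
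$t-W^{(i)}$. The lemma shows that the limit of $R_\lambda(t)$ is
$r=S^{-1}(t)$, and that almost surely
\begin{align}
\xi^{(i)}(r-)&\le W^{(i)}\le\xi^{(i)}(r)&&(i\in I_0),\label{eq:in}\\
\hat\xi^{(i)}(r-)&\le t-W^{(i)}\le\hat\xi^{(i)}(r)&&(i\in\Idom).\label{eq:out}
\end{align}
We claim that $W^{(i)}=\Phi^{(i)}(t)$ almost surely.

\paragraph{Case 1: $i\notin\Idom$.}
The subordinator $\xi^{(i)}$ has no fixed jump times and is independent of
$S$, hence of $r$. So it is almost surely continuous at $r$, and
\eqref{eq:in} gives $W^{(i)}=\xi^{(i)}(r)=\Phi^{(i)}(t)$.

\paragraph{Case 2: $i\in\Idom$.}
The independent subordinators $\xi^{(i)}$ and $\hat\xi^{(i)}$ almost surely
have no common jump, so at least one of them is continuous at $r$. Hence at
most one number satisfies both \eqref{eq:in} and \eqref{eq:out}. It remains
to check that $\Phi^{(i)}(t)$ satisfies them.

We have $F_i(u+\delta)\ge F_i(u)+\delta$ for $\delta\ge0$. So $\Phi^{(i)}$
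is non-decreasing and $1$-Lipschitz, $\Phi^{(i)}(0)=0$, and
$\Phi^{(i)}(F_i(u))=u$. In particular, $v\mapsto v-\Phi^{(i)}(v)$ is
non-negative and non-decreasing. Since $\ell^{(i)}(\xi^{(i)}(s))=s$, we also
have $F_i(\xi^{(i)}(s))=S(s)$. Therefore
\[
\Phi^{(i)}(S(s))=\xi^{(i)}(s),\qquad
S(s)-\Phi^{(i)}(S(s))=\hat\xi^{(i)}(s)\qquad(s\ge0).
\]
Now \eqref{eq:bracket}, applied to $\Phi^{(i)}$ and to
$v\mapsto v-\Phi^{(i)}(v)$, gives the two required bounds.

\medskip
The claim shows that all subsequential limits have the same law. Hence the
finite-dimensional distributions of
$(R_\lambda,(O^{(i)}_\lambda)_{i\in I_0})$ converge to those of
$(S^{-1},(\Phi^{(i)})_{i\in I_0})$. The limits $S^{-1}$ and $\Phi^{(i)}$
$(i\in\Idom\cup\Ires)$ are continuous, so the corresponding processes are
tight by Lemma \ref{lem:tight}. The vector in the theorem is thus tight
along every sequence $\lambda\to\infty$, and its finite-dimensional
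distributions identify the limit.
\end{proof}

\begin{Rem}
The proof also covers the endpoint case of \citet[Remark 5.10]{Yamato}.
Suppose that $\beta_i=0$ and that
$\Gamma^{(i)}_{\lambda s}/g_i(\lambda)\to\tilde\beta_is$ in probability for
each $s$, with some $g_i(\lambda)\to\infty$. Take
$b_i(\lambda)=g_i(h(\lambda))$ and $\xi^{(i)}(s)=\tilde\beta_is$. Then
Proposition \ref{prop:scaling} still holds, and Case 1 gives the limit
$\tilde\beta_iS^{-1}$. This limit is continuous, so Lemma \ref{lem:tight}
yields convergence of this coordinate in $C([0,\infty),\bR)$.
\end{Rem}

\end{document}
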